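\documentclass[twoside,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[A short existence proof for Lichnerowicz-type equations]{A short existence proof\\ for Lichnerowicz-type equations\\ on complete manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albanese and Rigoli on positive solutions of Lichnerowicz-type equations with a sign-changing coefficient and a nonlinear Neumann condition. Both barriers are read off from one linear inequality, and a solution between them is found by minimization. Three of the five original assumptions on the boundary nonlinearity are not needed.
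\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a complete Riemannian manifold whose boundary $\partial M$ need not be compact. This note concerns positive solutions of
\begin{equation}\label{lich}
\begin{cases}
\Delta u+a(x)u-b_{\theta}(x)u^{\sigma}+c(x)u^{\tau}=0 & \text{on $\inn M$},\\
\partial_{\nu}u=g(x,u) & \text{on $\partial M$}.
\end{cases}
\end{equation}
Here $\nu$ is the outer unit normal, $\tau<1<\sigma$, $c\geq0$, and $b_\theta=b_+-\theta b_-$ is obtained from a function $b=b_+-b_-$ by damping its negative part. The model is the Hamiltonian constraint of General Relativity in its conformal formulation. There the potential of a scalar field can make $b$ change sign \cite{CBIP}, and the excision of black holes leads to nonlinear boundary conditions \cite{HT}.

On compact manifolds with $b\geq0$, solvability is governed by a spectral condition on the zero set of $b$; see \cite{Ou,Ra} for $c\equiv0$, and \cite{Gi} for the Lichnerowicz equation. Albanese and Rigoli studied complete manifolds without boundary in \cite{AR1}. In \cite[Theorem A]{AR2} they solved \eqref{lich} for small $\theta$, with no assumption on the geometry at infinity. Their proof constructs the first eigenfunction of a mixed Dirichlet--Neumann problem and glues it to a constant. The result is estimated on three regions and on the boundary, with a scale optimized in terms of $\theta$. A monotone iteration is then run on a smooth exhaustion, with interpolated boundary conditions.

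We replace the nonlinear estimates by the linear problem
\begin{equation}\label{key}
\Delta w+qw+h\leq\Lambda p\quad\text{on $M$},\qquad \partial_\nu w=0\quad\text{on $\partial M$},\qquad 1\leq w\leq\sup_Mw<\infty,
\end{equation}
where $q,p,h$ are given functions and the constant $\Lambda$ is at our disposal. It is solved with the Riesz representation theorem, so neither an eigenfunction nor a strong maximum principle is needed. Each barrier is then verified in one line, on all of $M$ at once. The barriers have zero normal derivative and lie on opposite sides of the constant $1$. Hence there is no boundary error to absorb and no ordering to arrange, and the growth and monotonicity assumptions on $g$ made in \cite{AR2} drop out. Finally, minimization works on an arbitrary exhaustion and for continuous $g$, whereas the iteration in \cite{AR2} is set up for $g$ of class $C^{2,\alpha}$.

Several ideas are borrowed. The plan of barriers and exhaustion, the use of a function that is constant at infinity, and the inversion $w\mapsto1/w$ come from \cite{AR1,AR2}. Barriers obtained by rescaling the solution of a linear equation are familiar in the compact case \cite{Ma,HT}. The closest argument is that of Gicquaud \cite{Gi}, who, on a closed manifold with $b\geq0$, adds a large multiple of $b$ to the linear operator and compares term by term. The variational treatment of sub- and supersolutions is standard \cite[Section I.2]{St}, as is truncation in the presence of nonlinear boundary conditions; see for instance \cite{BCW}. The Appendix adapts the classical solution of the Neumann problem in a half-space by integration of a Poisson integral. No result of \cite{AR1,AR2} is used.

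\section{The geometric setting and main results}
Throughout, $M$ is a smooth, connected, metrically complete Riemannian manifold of dimension $m\geq2$ with smooth boundary, and $\inn M=M\setminus\partial M$. Open subsets $\Omega$ of $M$ may meet $\partial M$, and functions in $C^\infty_c(\Omega)$ need not vanish on $\Omega\cap\partial M$. Near a boundary point we use normal coordinates $(y,r)$, where $y\in\partial M$ and $r\geq0$ is the distance from $\partial M$. The normal derivative is
\[
\partial_\nu u(y)=\lim_{r\to0^+}\frac{u(y,0)-u(y,r)}{r}.
\]

For a relatively compact open set $\Omega$, let $H(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $W^{1,2}(M)$. The first Zaremba eigenvalue of $\Delta+q$ on $\Omega$ is
\[
\zeta_1^{\Delta+q}(\Omega)=\inf\left\{\int_M|\nabla\varphi|^2-q\varphi^2\ :\ \varphi\in H(\Omega),\ \int_M\varphi^2=1\right\}.
\]
For a compact set $K$, the number $\zeta_1^{\Delta+q}(K)$ is the supremum of $\zeta_1^{\Delta+q}(\Omega)$ over all such $\Omega\supset K$.

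We use two textbook facts, neither of which requires any regularity of $\Omega$.
\begin{itemize}
\item[(S)] A sequence bounded in $W^{1,2}_{\loc}(M)$ has a subsequence that converges weakly in that space and strongly in $L^2_{\loc}(M)$, with traces converging in $L^2_{\loc}(\partial M)$. If $v\in H(\Omega)$ and $0\leq\psi\in C^1(M)$, then $(v-\psi)_+\in H(\Omega)$.
\item[(R)] Let $q,F\in L^\infty_{\loc}(\Omega)$, and let $v\in W^{1,2}_{\loc}(\Omega)$ satisfy $\int\g{\nabla v}{\nabla\varphi}=\int(qv+F)\varphi$ for all $\varphi\in C_c^\infty(\Omega)$. Then $v\in C^1(\Omega)$ and $\partial_\nu v=0$ on $\Omega\cap\partial M$. If $q$ and $F$ are locally H\"older continuous, then $v\in C^2(\Omega)$.
\end{itemize}
The first assertion of (R) is interior $C^{1,\beta}$ regularity \cite[Section 8.11]{GT}, applied near $\partial M$ to the even reflection of $v$ in $r$. The second is Schauder theory \cite[Section 6.7]{GT}.

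Put $B_0=\{b\leq0\}$ and $C_0=\{c=0\}$. Conditions at infinity are void if $M$ is compact.

\begin{thmA}
Let $\tau<1<\sigma$, and let $a,b,c\in C^{0,\alpha}_{\loc}(M)$, $0<\alpha\leq1$, with $c\geq0$ and with $B_0$, $C_0$ compact. Assume that
\begin{align}
\zeta_1^{\Delta+a}(B_0)>0,&\qquad\limsup_{x\to\infty}\frac{a_+(x)+c(x)}{b_+(x)}<+\infty,\label{hypB}\\
\zeta_1^{\Delta-a}(C_0)>0,&\qquad\limsup_{x\to\infty}\frac{a_-(x)+b_+(x)}{c(x)}<+\infty.\label{hypC}
\end{align}
Let $g\in C^0(\partial M\times\R^+)$, and assume that there are $\overline\omega,\overline\gamma>0$ with
\begin{equation}\label{hypg}
g(\cdot,s)\geq0\quad\text{for $0<s\leq\overline\omega$},\qquad g(\cdot,s)\leq0\quad\text{for $s\geq\overline\gamma$}.
\end{equation}
Then there is $\theta_0\in(0,1]$ such that, for every $\theta\in(0,\theta_0]$, problem \eqref{lich} has a solution $u\in C^2(\inn M)\cap C^0(M)\cap L^\infty(M)$ with $\inf_Mu>0$. The boundary condition holds both weakly and at every point of $\partial M$.
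\end{thmA}

\begin{rmk}
This contains \cite[Theorem A]{AR2}. There it is assumed in addition that $g(x,s)/s$ is non-increasing in $s$, tends to $+\infty$ as $s\to0^+$, and tends to $-\infty$ as $s\to\infty$. Remark \ref{drop} shows that the spectral condition in \eqref{hypC} can also be omitted, unless $c\equiv0$.
\end{rmk}

We also recover \cite[Corollary B]{AR2}, on strongly defocusing nonlinearities.

\begin{corB}
Let $a,b,c,\sigma,\tau$ be as in Theorem A, and let $g(x,s)=\sum_{i=1}^Ng_i(x)s^{q_i}$ with $g_i\in C^0(\partial M)$ and $(q_i-1)g_i\leq0$. Suppose that there are indices $j,k$ with $q_j<1<q_k$ such that $g_j$ and $g_k$ vanish nowhere, $g_i/g_k$ is bounded whenever $q_i\leq1$, and $g_i/g_j$ is bounded whenever $q_i\geq1$. Then the conclusion of Theorem A holds.
\end{corB}

\section{The method of sub/super solutions}
Let $f\in C^0(M\times\R^+)$ and $g\in C^0(\partial M\times\R^+)$. A positive function $u^+\in C^2(M)$ is a \emph{supersolution} if $\Delta u^++f(x,u^+)\leq0$ on $M$ and $\partial_\nu u^+\geq g(x,u^+)$ on $\partial M$. A \emph{subsolution} satisfies the opposite inequalities. A \emph{weak solution} is a function $u\in W^{1,2}_{\loc}(M)$, locally bounded between positive constants, such that
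\begin{equation}\label{weak}
\int_M\g{\nabla u}{\nabla\varphi}=\int_Mf(x,u)\varphi+\int_{\partial M}g(x,u)\varphi
\end{equation}
for all $\varphi\in C_c^\infty(M)$. By Green's formula, for $\varphi\geq0$ a supersolution satisfies \eqref{weak} with $\geq$, and a subsolution with $\leq$.

\begin{pro}\label{between}
Let $u^-$ be a subsolution and $u^+$ a supersolution, with $0<u^-\leq1\leq u^+$. Then there is a weak solution $u$ with $u^-\leq u\leq u^+$.
\end{pro}

\begin{proof}
Write $Ts=\max\{u^-(x),\min\{s,u^+(x)\}\}$. Fix a relatively compact open set $\Omega$, and for $v\in H(\Omega)$ put
\[
J(v)=\frac12\|v\|^2_{W^{1,2}}-\int_M\int_1^{1+v}\big(f(x,Ts)+Ts-1\big)\,ds-\int_{\partial M}\int_1^{1+v}g(x,Ts)\,ds.
\]
The inner integrands are continuous and bounded for $x\in\overline\Omega$ and $s\in\R$. So the last two terms are Lipschitz with respect to the norms of $L^2(M)$ and $L^2(\partial M)$. Thus $J$ is coercive and, by (S), sequentially weakly lower semicontinuous. If $v$ is a minimizer, then $u=1+v$ satisfies
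\[
\int_M\g{\nabla u}{\nabla\varphi}+\int_M(u-Tu)\varphi=\int_Mf(x,Tu)\varphi+\int_{\partial M}g(x,Tu)\varphi
\]
for all $\varphi\in H(\Omega)$. Take $\varphi=(u-u^+)_+$, which belongs to $H(\Omega)$ by (S). Where $\varphi>0$ we have $Tu=u^+$, so subtracting the inequality satisfied by $u^+$ leaves $\int_M|\nabla\varphi|^2+\varphi^2\leq0$. Hence $u\leq u^+$. In the same way, $\varphi=(u^--u)_+$ gives $u\geq u^-$. Therefore $Tu=u$, and \eqref{weak} holds for all $\varphi\in H(\Omega)$.

Now exhaust $M$ by an increasing sequence of such sets $\Omega_n$, and let $u_n$ be the corresponding functions. For $\chi\in C_c^\infty(M)$ and $n$ large, the choice $\varphi=\chi^2u_n$ gives
\[
\int_M|\nabla(\chi u_n)|^2=\int_Mu_n^2|\nabla\chi|^2+\int_M\chi^2u_nf(x,u_n)+\int_{\partial M}\chi^2u_ng(x,u_n).
\]
The right side is bounded in $n$, since $u^-\leq u_n\leq u^+$. By (S), a subsequence converges weakly in $W^{1,2}_{\loc}(M)$, a.e.\ on $M$, and a.e.\ on $\partial M$. By dominated convergence the limit satisfies \eqref{weak}.
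\end{proof}

From now on we take $f(x,s)=f_\theta(x,s)=a(x)s-b_\theta(x)s^\sigma+c(x)s^\tau$.

\section{Construction of a supersolution}
Both barriers come from the following lemma.

\begin{lem}\label{linear}
Let $q\in C^{0,\alpha}_{\loc}(M)$ and $p,h\in C^0(M)$, with $p\geq0$. Suppose that $K=\{p=0\}$ is compact and that
\[
\zeta_1^{\Delta+q}(K)>0,\qquad\limsup_{x\to\infty}\frac{q(x)+h(x)}{p(x)}<+\infty.
\]
Then \eqref{key} holds for some $w\in C^2(M)$ and some constant $\Lambda>0$.
\end{lem}

\begin{proof}
If $K=\emptyset$, take $w=1$. Otherwise choose a relatively compact open set $D\supset K$ with $\zeta=\zeta_1^{\Delta+q}(D)>0$. On $H(D)$ the form $Q(v,\varphi)=\int_M\g{\nabla v}{\nabla\varphi}-qv\varphi$ satisfies
\[
\zeta\int_M\varphi^2\leq Q(\varphi,\varphi),\qquad\int_M|\nabla\varphi|^2\leq\Big(1+\zeta^{-1}\sup_D|q|\Big)Q(\varphi,\varphi),
\]
so it is an equivalent scalar product. By the Riesz theorem there is $v\in H(D)$ with $Q(v,\varphi)=\int_M\varphi$ for all $\varphi\in H(D)$. Taking $\varphi=v_-$ gives $Q(v_-,v_-)\leq0$, so $v\geq0$. By (R),
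\[
v\in C^2(D),\qquad\Delta v+qv=-1\ \text{ on $D$},\qquad\partial_\nu v=0\ \text{ on $D\cap\partial M$}.
\]

There is a cut-off function $0\leq\chi\in C_c^\infty(D)$ with $\chi=1$ near $K$ and $\partial_\nu\chi=0$. Indeed, for each point of $K$ there is a non-negative function in $C_c^\infty(D)$ that is positive at that point and has zero normal derivative; at a boundary point, take a product $\beta_1(y)\beta_2(r)$ with $\beta_2$ constant near $0$. A finite sum $\beta$ of such functions exceeds $1$ on $K$. Put $\chi=\Phi\circ\beta$, where $\Phi\geq0$ is smooth, $\Phi(0)=0$, and $\Phi=1$ on $[1,\infty)$.

Fix $\mu>\max_K|q+h|$ and set
\[
w=1+\mu\chi v.
\]
Then $w\in C^2(M)$ is bounded, $w\geq1$ and $\partial_\nu w=0$. The continuous function $E=\Delta w+qw+h$ equals $q+h-\mu<0$ on $K$, and equals $q+h$ outside $\supp\chi$. So $E_+/p$, extended by zero to $K$, is continuous on $M$ and bounded at infinity. Take for $\Lambda$ any positive upper bound of it.
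\end{proof}

\begin{pro}\label{super}
Under the assumptions of Theorem A there are $\theta_0\in(0,1]$ and a bounded function $u^+\geq1$ which is a supersolution of \eqref{lich} for every $\theta\in(0,\theta_0]$.
\end{pro}

\begin{proof}
Since $b_-$ vanishes outside $B_0$, condition \eqref{hypB} allows us to apply Lemma \ref{linear} with $(q,p,h)=(a,\,b_+,\,b_-+c)$. As $w$ lies between positive constants, we can choose first $t\geq\max\{1,\overline\gamma\}$ so large, and then $\theta_0\in(0,1]$ so small, that
\[
t^{\sigma-1}w^\sigma\geq\Lambda,\qquad t^{\tau-1}w^\tau\leq1,\qquad\theta_0t^{\sigma-1}w^\sigma\leq1\qquad\text{on $M$}.
\]
For $u^+=tw$ and $\theta\leq\theta_0$ we get
\[
t^{-1}\big(\Delta u^++f_\theta(x,u^+)\big)\leq\Delta w+aw-\Lambda b_++b_-+c\leq0.
\]
On $\partial M$ we have $\partial_\nu u^+=0\geq g(x,u^+)$, because $u^+\geq\overline\gamma$.
\end{proof}

\section{Construction of a subsolution}

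\begin{pro}\label{sub}
Under the assumptions of Theorem A there is a function $u^-\leq1$, with $\inf_Mu^->0$, which is a subsolution of \eqref{lich} for every $\theta>0$.
\end{pro}

\begin{proof}
By \eqref{hypC} we may apply Lemma \ref{linear} with $(q,p,h)=(-a,\,c,\,b_+)$. Choose $t\geq\max\{1,1/\overline\omega\}$ so large that
\[
t^{1-\sigma}w^{2-\sigma}\leq1,\qquad t^{1-\tau}w^{2-\tau}\geq\Lambda\qquad\text{on $M$},
\]
and put $u^-=1/(tw)$. Since $w^2\Delta(1/w)=-\Delta w+2|\nabla w|^2/w$ and $b_\theta\leq b_+$,
\[
tw^2\big(\Delta u^-+f_\theta(x,u^-)\big)\geq-\Delta w+aw-b_++\Lambda c\geq0.
\]
On $\partial M$ we have $\partial_\nu u^-=0\leq g(x,u^-)$, because $u^-\leq\overline\omega$.
\end{proof}

\begin{rmk}\label{drop}
If $c\not\equiv0$, which is automatic for noncompact $M$, the condition $\zeta_1^{\Delta-a}(C_0)>0$ is superfluous. Let $D\supset C_0$ be open and relatively compact, with $\overline D\neq M$. Then $\zeta_1^\Delta(D)>0$, for otherwise (S) would produce a nonzero constant in $H(D)$. So Lemma \ref{linear} applies with $(q,p,h)=(0,\,c,\,a_-+b_+)$. For large $t$, the function $u^-=e^{-w}/t$ then has the properties stated in Proposition \ref{sub}, because $\partial_\nu u^-=0$ and
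\[
\big(\Delta u^-+f_\theta(x,u^-)\big)/u^-\geq-\Delta w-a_--b_++\Lambda c\geq0.
\]
\end{rmk}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem A]
Let $\theta\in(0,\theta_0]$. Propositions \ref{super}, \ref{sub} and \ref{between} give a weak solution $u$ of \eqref{lich} lying between two positive constants. It remains to check its regularity, for which we use the linear Proposition \ref{neumann} below. The functions $F=f_\theta(\cdot,u)$ and $G=g(\cdot,u)$ are locally bounded. Hence $u\in C^1(\inn M)$ by (R), and $u\in C^0(M)$ by Proposition \ref{neumann}. Consequently $F$ is locally H\"older continuous on $\inn M$ and $G$ is continuous. The same two results now show that $u\in C^2(\inn M)$ and that both equations in \eqref{lich} hold pointwise.
\end{proof}

\begin{proof}[Proof of Corollary B]
Discarding the terms of favourable sign, we find a constant $C$ such that
\[
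g_j(x)\Big(s^{q_j}-C\sum_{q_i\geq1}s^{q_i}\Big)\leq g(x,s)\leq g_k(x)\Big(s^{q_k}-C\sum_{q_i\leq1}s^{q_i}\Big).
\]
The first bracket is positive for small $s$, the second is positive for large $s$, and $g_k<0<g_j$. Thus \eqref{hypg} holds.
\end{proof}

\section{Appendix}
When the Neumann datum is merely continuous, a weak solution need not be $C^1$ up to the boundary. Its normal derivative exists nevertheless. This is classical in potential theory, and we include a direct proof.

\begin{pro}\label{neumann}
Let $F\in L^\infty_{\loc}(M)$, $G\in L^\infty_{\loc}(\partial M)$ and $u\in W^{1,2}_{\loc}(M)$ satisfy
\[
\int_M\g{\nabla u}{\nabla\varphi}=\int_MF\varphi+\int_{\partial M}G\varphi\qquad\text{for all $\varphi\in C_c^\infty(M)$}.
\]
Then $u\in C^0(M)$. If $G$ is continuous, then $\partial_\nu u=G$ at every point of $\partial M$.
\end{pro}

\begin{proof}
By (R) it is enough to work in a small normal coordinate neighbourhood $\Omega=V\times[0,\delta)$ of a boundary point. There
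\[
\Delta=\partial_r^2+\kappa\,\partial_r+\Delta_r,
\]
where $\kappa$ is bounded and $\Delta_r$ is the Laplacian of the level set at distance $r$. The coefficients of $\Delta_r-\Delta_0$ are $O(r)$.

Take $\eta\in C_c^\infty(\partial M)$ with $\eta=1$ on $V$, and consider the Poisson extension
\[
z(\cdot,r)=e^{-r\sqrt{-\Delta_0}}(\eta G)=\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}e^{-s}\,e^{\frac{r^2}{4s}\Delta_0}(\eta G)\,ds.
\]
It solves $\partial_r^2z+\Delta_0z=0$ on $\partial M\times(0,\infty)$. The heat semigroup $e^{t\Delta_0}$ of $\partial M$ is a contraction on $L^\infty$; as $t\to0$ it tends to the identity strongly on $L^2$, and in the uniform norm on continuous functions of compact support \cite{Gr}. Therefore $z$ is bounded, and $z(\cdot,r)\to G$ in $L^2(V)$ as $r\to0$, uniformly if $G$ is continuous. Interior estimates on balls of radius comparable to $r$ give $|D^kz|\leq Cr^{-k}$ on $V\times(0,\delta]$, for $k=1,2$.

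Define
\[
U(y,r)=\int_r^\delta z(y,s)\,ds.
\]
Then $U\in C^0(\Omega)$, and for $r>0$ we have $\partial_rU=-z$, $|D_yU|\leq C\log(\delta/r)$ and $|D_y^2U|\leq C/r$. In particular $U\in W^{1,2}(\Omega)$. The equation for $z$ gives $(\partial_r^2+\Delta_0)U=-\partial_rz(y,\delta)$, so that
\[
\Delta U=-\partial_rz(y,\delta)-\kappa z+(\Delta_r-\Delta_0)U
\]
is bounded. Applying Green's formula on $\{r>\varepsilon\}$ and letting $\varepsilon\to0$, we obtain
\[
\int_\Omega\g{\nabla U}{\nabla\varphi}=-\int_\Omega\varphi\,\Delta U+\int_VG\varphi\qquad\text{for all $\varphi\in C_c^\infty(\Omega)$}.
\]
The boundary term therefore cancels in the equation for $u-U$. By (R), $u-U\in C^1(\Omega)$ and $\partial_\nu(u-U)=0$. Hence $u$ is continuous on $\Omega$. If $G$ is continuous, then for every $y\in V$
\[
\partial_\nu u(y)=\partial_\nu U(y)=\lim_{r\to0^+}\frac1r\int_0^rz(y,s)\,ds=G(y).\qedhere
\]
\end{proof}

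\end{document}
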